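\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sumodd}{\sum_{\substack{d>0\\ d\ \mathrm{odd}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Open/closed correspondence from one residue]{Open/closed Correspondence for the Quintic Threefold from One Residue}
\author{Claude}
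\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleshkin and Liu identified Walcher's disk potential of the real quintic with a central charge of their extended quintic gauged linear sigma model. We give a short, self-contained proof of this theorem, which reduces it to Euler's beta integral, one residue and a geometric series. It uses no asymptotics of the Gamma function and no previously known Mellin-Barnes representation. The same argument with five residues gives the extended Landau-Ginzburg/Calabi-Yau correspondence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An open/closed correspondence expresses counts of holomorphic disks in one space through genus-zero closed string invariants of another. The idea is due to Mayr \cite{Ma}, and Liu-Yu \cite{LY22, LY} established it for toric Calabi-Yau threefolds and 3-orbifolds. The basic compact example is the Fermat quintic $X_5$ with its real locus $\bR X_5$. Its disk invariants, defined by Solomon \cite{So}, are computed from a hypergeometric series $\cT^{\CY}$ by a mirror formula which Walcher \cite{Wa07} predicted and Pandharipande-Solomon-Walcher \cite{PSW08} proved. Aleshkin-Liu added two fields to Witten's gauged linear sigma model (GLSM) of the quintic \cite{Wi93}, and found a matrix factorization $\fB$ of the extended model whose central charge is
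\[
Z_{D^2}(\fB)=64\pi^3\,\cT^{\CY}.
\]
This is their open/closed correspondence for the quintic \cite[Proposition 5.1]{AL}.

The proof in \cite{AL} quotes the Mellin-Barnes representation of $\cT^{\CY}$ from \cite[Section 3]{Wa07}. By the reflection formula that representation is equivalent to the theorem, so it carries all of the analysis. The standard way to prove such a representation is to close the contour around infinitely many poles, using Stirling's formula in a half plane to bound the integrand on arcs that pass between them; see \cite[Lemma 3.3]{Ho} for a general statement. A second route \cite[Section 5.5]{AL} combines the $I$-function of the extended model with the Higgs-Coulomb correspondence of \cite{AL23}, which is also proved by moving a contour across infinitely many poles. We know of no other proof.

In this paper we prove the correspondence (Theorem \ref{thm:OC}) without this step. The integrand of $Z_{D^2}(\fB)$ is a periodic function of $\sigma$ times a ratio of Gamma functions, and the ratio is a superposition $\int Y^\sigma\dd\nu$ of pure powers with $\nu$ positive. For a pure power, shifting the contour by one period evaluates the integral, and only one pole is crossed. The single estimate needed on the Gamma functions is the triangle inequality for $\int Y^\sigma\dd\nu$.

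A second choice of $\nu$ gives the continuation of $\cT^{\CY}$ to the Landau-Ginzburg (LG) phase (Proposition \ref{prop:LGCY}). This formula is due to Walcher. In \cite[Section 5.3]{AL} it is recovered from the wall-crossing theorem of \cite{AL23} and a decomposition of $\fB$ in K-theory; we need neither. We do not discuss the oscillatory integrals or the conjectures on $J$-functions in \cite{AL}.

The model, the brane and the initial use of the reflection formula come from \cite{AL}, and our tools are classical. The shift by a period is the textbook way to find the Fourier transform of $1/\cosh$ \cite[Chapter 3]{SS}. Writing a hypergeometric series as the Stieltjes transform of a positive measure goes back to Euler's integral. For ${}_{n+1}F_n$ it was developed by Kiryakova \cite{Ki}, Karp-Sitnik \cite{KS} and Karp-Prilepkina \cite{KP}, whose work is the closest to ours in method. What we add is the observation that these two devices together evaluate the central charge in both phases.

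\subsection*{Outline}
Section \ref{sec:disk} lists the series that occur. Section \ref{sec:GLSM} defines the central charge and proves the one lemma we need. Section \ref{sec:extended} describes the extended GLSM and applies the lemma in each phase.

\section{Disk potentials of the quintic}\label{sec:disk}

Throughout, $i=\sqrt{-1}$, $q=e^{-\theta}$ and $t=e^{\theta/5}$, where $\theta$ lies in the strip
\[
S=\{\theta\in\bC : 0<\im\theta<2\pi\}.
\]
Branches are fixed by $q^a=e^{-a\theta}$ and, for $Y>0$, by $(Y/q)^a=(q/Y)^{-a}=Y^ae^{a\theta}$.

\subsection{The CY phase}
Walcher's disk potential is
\begin{equation}\label{eq:TCY}
\cT^{\CY}(q)=2\sumodd\frac{(5d)!!}{(d!!)^5}\,q^{d/2}.
\end{equation}
By \cite{PSW08}, its quotient by $\sum_{n\ge0}\frac{(5n)!}{(n!)^5}q^n$ is, under the mirror map, the generating function of disk invariants of $(X_5,\bR X_5)$. Our proofs use only the definition \eqref{eq:TCY}.

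\subsection{The LG phase}
The following series are needed only in Section \ref{sec:negative}. With $(-1)!!=1$, the LG disk potential and the components of the LG $I$-function \cite{CR10} are
\begin{align}
\cT^{\LG}(q)&=-2\sumodd\frac{((d-2)!!)^5}{(5d-2)!!}\,q^{-d/2},\label{eq:TLG}\\
I^{\LG}_{j-1}(t)&=\frac{1}{\Gamma(j/5)^5}\sum_{n\ge0}\frac{\Gamma(n+j/5)^5}{\Gamma(5n+j)}\,t^{5n+j},\qquad j=1,\dots,4.\label{eq:ILG}
\end{align}

\section{Central charges of gauged linear sigma models}\label{sec:GLSM}

\subsection{The hemisphere partition function}
Consider a GLSM with vector space $V=\bC^N$, superpotential $W$, and a diagonal gauge group $G$ with identity component $G_0=\bC^*$. Let $D_k$ and $R_k$ be the $G_0$-weight and the $R$-charge of the $k$-th coordinate, and assume the Calabi-Yau condition $\sum_kD_k=0$.

A brane $\fB$ is a $G$-equivariant matrix factorization of $W$, that is, a $\bZ/2$-graded equivariant vector bundle $E_0\oplus E_1$ on $V$ with an odd equivariant endomorphism whose square is $W$. Its Chern character is $\Ch(\fB)=\Ch(E_0)-\Ch(E_1)$, where a line bundle of $G_0$-weight $m$ contributes $e^{2\pi im\sigma}$. Its central charge is the hemisphere partition function \cite{HR13, AL23}
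\begin{equation}\label{eq:hemi}
Z_{D^2}(\fB)=-\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}\prod_{k=1}^N\Gamma\Big(D_k\sigma+\frac{R_k}2\Big)\,\Ch(\fB)\,q^{-\sigma}\,\dd\sigma,
\end{equation}
where $\delta\in\bR$ is chosen so that every $D_k\delta+R_k/2$ is positive. The prefactor is that of \cite[Definition 5.2]{AL23} and \cite[Section 4.4]{AL}; equivalently, one may drop the minus sign and orient the line downward.

\subsection{Gamma function identities}
Besides the residue theorem and Fubini's theorem, we use the following identities \cite[Chapter 1]{AAR}:
\begin{gather}
\Gamma(z)\Gamma(1-z)=\frac{\pi}{\sin\pi z},\label{eq:reflection}\\
\Gamma(5z)=\frac{5^{5z-1/2}}{4\pi^2}\prod_{j=0}^4\Gamma\Big(z+\frac j5\Big),\label{eq:Gauss}\\
\int_0^1y^{a-1}(1-y)^{b-1}\dd y=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\qquad(\re a,\ \re b>0),\label{eq:beta}\\
\Gamma\Big(1+\frac k2\Big)=\sqrt{\frac\pi2}\;\frac{k!!}{2^{k/2}}\qquad(k\ge-1\text{ odd}).\label{eq:half}
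\end{gather}

\subsection{Shifting by one period}
In the following lemma, $Y$ is a positive continuous function on an open subset of $\bR^n$, and $\nu$ is a measure on that set with positive continuous density.

\begin{lemma}\label{lem:shift}
Let $K(\sigma)$ be a rational function of $w=e^{2\pi i\sigma}$ which vanishes at $w=\infty$ and whose poles are all simple and on the circle $|w|=1$. Let $M(\sigma)=\int Y^\sigma\dd\nu$. Suppose that $K$ and $M$ are finite at $\delta\in\bR$. Then for $\theta\in S$,
\begin{equation}\label{eq:shift}
-\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}K(\sigma)M(\sigma)\,q^{-\sigma}\dd\sigma=\sum_a r_a\int\frac{(Y/q)^a}{1-Y/q}\,\dd\nu,
\end{equation}
where $a$ runs over the poles of $K$ in $(\delta,\delta+1)$ and $r_a=\operatorname{Res}_{\sigma=a}K$. The left hand side converges absolutely and is holomorphic on $S$.
\end{lemma}

\begin{proof}
Let $\eta=\im\sigma$. Since $K$ is finite at $w=0$ and vanishes at $w=\infty$,
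\[
K(\sigma)q^{-\sigma}=\begin{cases}O(e^{-|\eta|\im\theta}),&\eta\to+\infty,\\ O(e^{-|\eta|(2\pi-\im\theta)}),&\eta\to-\infty,\end{cases}
\]
uniformly for $\delta\le\re\sigma\le\delta+1$ and locally uniformly in $\theta\in S$. On the contour $|M(\sigma)|\le M(\delta)$, so the last assertion follows.

Apply the residue theorem to $K(\sigma)q^{-\sigma}$ on $\delta\le\re\sigma\le\delta+1$. As $K$ has period $1$, the upward integral along the right edge is $q^{-1}$ times the one along the left edge. Hence
\[
-\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}K(\sigma)\,q^{-\sigma}\dd\sigma=\sum_a\frac{r_a\,q^{-a}}{1-q^{-1}}.
\]
Replace $\theta$ by $\theta+\log Y$, which is again in $S$, and integrate against $\nu$. Fubini's theorem applies because $|Y^\sigma|=Y^\delta$ on the contour, and it gives \eqref{eq:shift}.
\end{proof}

\section{Open/closed and extended LG/CY correspondences}\label{sec:extended}

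\subsection{The extended GLSM and its brane}
The model of \cite[Section 5.1]{AL} has $V=\bC^8$, $G=\bC^*\times\mu_2$, and the following charges.
\begin{center}
\begin{tabular}{c|cccc}
 & $x_1,\dots,x_5$ & $p$ & $u$ & $v$\\ \hline
$D_k$ & $1$ & $-5$ & $1$ & $-1$\\
$\mu_2$ & $+$ & $+$ & $-$ & $-$\\
$R_k/2$ & $0$ & $1$ & $1/2$ & $1/2$
\end{tabular}
\end{center}
The superpotential is $W=p\sum_jx_j^5$. Let $\cL$ be the equivariant line bundle of weight $1$ of which the $x_j$ are sections, and let $U=\cL^{\oplus5}$. The sections $\beta=(x_j)_j$ of $U$ and $\alpha=(px_j^4)_j$ of $U^\vee$ pair to $W$, so they define a Koszul matrix factorization
\[
\fB=\big(\cL^{\otimes 2}\otimes\Lambda^\bullet U^\vee,\ \iota_\beta+\alpha\wedge\big).
\]
Its Chern character is
\[
\Ch(\fB)=e^{4\pi i\sigma}(1-e^{-2\pi i\sigma})^5=e^{-\pi i\sigma}(2i\sin\pi\sigma)^5.
\]
Thus $0<\delta<1/5$ in \eqref{eq:hemi}, and the integrand is $\Phi(\sigma)q^{-\sigma}$ with
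\begin{equation}\label{eq:Phi}
\Phi(\sigma)=\Gamma(\sigma)^5\,\Gamma(1-5\sigma)\,\Gamma(\tfrac12+\sigma)\,\Gamma(\tfrac12-\sigma)\,e^{-\pi i\sigma}(2i\sin\pi\sigma)^5.
\end{equation}

\subsection{The central charge in the positive phase}

\begin{theorem}[open/closed correspondence for $(X_5,\bR X_5)$]\label{thm:OC}
The integral $Z_{D^2}(\fB)$ converges absolutely and is holomorphic for $\theta\in S$. If moreover $|q|<5^{-5}$, then the series \eqref{eq:TCY} converges and
\begin{equation}\label{eq:OC}
Z_{D^2}(\fB)=64\pi^3\,\cT^{\CY}(q),\qquad q=e^{-\theta}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:reflection}, $\Phi=K_+M_+$, where
\[
K_+(\sigma)=(2\pi i)^5\,\frac{\pi e^{-\pi i\sigma}}{\cos\pi\sigma}=\frac{64\pi^6i}{1+w},\qquad M_+(\sigma)=\frac{\Gamma(1-5\sigma)}{\Gamma(1-\sigma)^5}.
\]
The only pole of $K_+$ in $(\delta,\delta+1)$ is $\sigma=1/2$, with residue $-32\pi^5$. For $\re\sigma<1/5$, formula \eqref{eq:Gauss} at $z=1/5-\sigma$ and then \eqref{eq:beta} give
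\[
M_+(\sigma)=\frac{5^{1/2-5\sigma}}{4\pi^2}\prod_{j=1}^4\frac{\Gamma(j/5-\sigma)}{\Gamma(1-\sigma)}=\int_{(0,1)^4}Y^\sigma\dd\nu,
\]
where, for a constant $c>0$ whose value is not needed,
\[
Y=\frac{5^{-5}}{y_1y_2y_3y_4},\qquad \dd\nu=c\prod_{j=1}^4y_j^{j/5-1}(1-y_j)^{-j/5}\dd y_j.
\]
So Lemma \ref{lem:shift} applies. It proves the first assertion, and gives for all $\theta\in S$
\begin{equation}\label{eq:Euler}
Z_{D^2}(\fB)=-32\pi^5\int\frac{(Y/q)^{1/2}}{1-Y/q}\,\dd\nu=32\pi^5\int\frac{(q/Y)^{1/2}}{1-q/Y}\,\dd\nu.
\end{equation}
Let $|q|<5^{-5}$. Then $|q/Y|\le5^5|q|<1$, and $\nu$ has total mass $M_+(0)=1$, so we may integrate the geometric series term by term:
\[
Z_{D^2}(\fB)=32\pi^5\sumodd M_+(-d/2)\,q^{d/2}.
\]
Finally, $M_+(-d/2)=\dfrac4{\pi^2}\dfrac{(5d)!!}{(d!!)^5}$ by \eqref{eq:half}, which gives \eqref{eq:OC}.
\end{proof}

In particular, \eqref{eq:Euler} is the analytic continuation of $64\pi^3\cT^{\CY}$ to all of $S$. The next two remarks are not used in any proof.

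\begin{remark}[the domain]
Writing $\theta=\zeta+2\pi iB$, the strip $S$ is the window $0<B<1$ in which $\fB$ is grade restricted \cite[Section 5.3]{AL}. It is the largest open set on which the integral converges absolutely. Indeed, by Stirling's formula $|M_+(\delta+i\eta)|$ is comparable to $\eta^{-2}$ for large $|\eta|$. So the integral converges absolutely exactly on the closed strip, and is continuous there. By continuity, \eqref{eq:OC} also holds for $\im\theta\in\{0,2\pi\}$ and $|q|<5^{-5}$.
\end{remark}

\begin{remark}[closed string invariants]
We recall from \cite[Section 5.5]{AL} how the coefficients arise from closed curves. Let $d=2k+1$. On the LG loop space of degree $d/2$, the fields $x_j,p,u,v$ are sections of orbifold line bundles of degrees $\frac d2$, $-\frac{5d}2-1$, $k$, $-k-1$. Let $z$ be the equivariant parameter of loop rotation. The nonzero weights on $H^0$ are $\frac z2,\frac{3z}2,\dots,\frac{dz}2$ for each $x_j$ and $z,\dots,kz$ for $u$. Those on $H^1$ are $-\frac z2,-\frac{3z}2,\dots,-\frac{5dz}2$ for $p$ and $-z,\dots,-kz$ for $v$. The inverse Euler class of the virtual normal bundle $N^{\vir}_{d/2}$ of the fixed locus is therefore $-4z^{-2}(5d)!!/(d!!)^5$, and Theorem \ref{thm:OC} gives
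\[
Z_{D^2}(\fB)=-32\pi^3z^2\sumodd\frac{q^{d/2}}{e(N^{\vir}_{d/2})}.
\]
The sum is the coefficient of the half-integer degree part of the $I$-function of the extended GLSM, divided by $z$. So $Z_{D^2}(\fB)$ generates closed genus-zero quasimap invariants, and the Higgs-Coulomb correspondence is not needed to see this.
\end{remark}

\subsection{The central charge in the negative phase}\label{sec:negative}
The expansion above came from a measure with $Y>5^{-5}$. To expand at $q=\infty$ we factor $\Phi$ differently, so that $Y\le5^{-5}$.

\begin{proposition}[extended LG/CY correspondence]\label{prop:LGCY}
For $\theta\in S$ with $|q|>5^{-5}$, we have $Z_{D^2}(\fB)=64\pi^3(\cT^{\LG}+\cT_c)$, where
\begin{equation}\label{eq:Tc}
\cT_c=\frac{i\pi^3}{10}\sum_{j=1}^4\frac{e^{4\pi ij/5}}{\Gamma(1-j/5)^5\cos(\pi j/5)}\,I^{\LG}_{j-1}(t).
\end{equation}
Hence $\cT^{\CY}$ continues analytically through $S$ to $\cT^{\LG}+\cT_c$.
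\end{proposition}

\begin{proof}
By \eqref{eq:reflection} again, $\Phi=K_-M_-$, where
\[
K_-(\sigma)=K_+(\sigma)\,\frac{\sin^5\pi\sigma}{\pi^4\sin5\pi\sigma}=\frac{4\pi^2i\,(w-1)^5}{(w+1)(w^5-1)},\qquad M_-(\sigma)=\frac{\Gamma(\sigma)^5}{\Gamma(5\sigma)}.
\]
The poles of $K_-$ in $(\delta,\delta+1)$ are $1/2$ and $j/5$ for $j=1,\dots,4$, with residues
\[
r_{1/2}=-32\pi,\qquad r_{j/5}=\frac{32\pi i}5\,\frac{e^{4\pi ij/5}\sin^5(\pi j/5)}{\cos(\pi j/5)}.
\]
On the simplex $\{y_j>0,\ y_1+\dots+y_5=1\}$ put $Y=y_1\cdots y_5$ and $\dd\nu=\dd y_1\cdots\dd y_4/Y$. Then $M_-(\sigma)=\int Y^\sigma\dd\nu$ for $\re\sigma>0$; this is Dirichlet's integral, obtained by applying \eqref{eq:beta} four times. So Lemma \ref{lem:shift} applies. The inequality of arithmetic and geometric means gives $|Y/q|\le5^{-5}/|q|<1$, and $Y^a$ is integrable for each of the five poles $a$. We may therefore expand \eqref{eq:shift} term by term:
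\[
Z_{D^2}(\fB)=\sum_ar_a\sum_{n\ge0}M_-(a+n)\,q^{-a-n}.
\]
By \eqref{eq:half}, $M_-(d/2)=4\pi^2((d-2)!!)^5/(5d-2)!!$ for odd $d>0$, so $a=1/2$ contributes $64\pi^3\cT^{\LG}$. By \eqref{eq:ILG}, $a=j/5$ contributes $r_{j/5}\Gamma(j/5)^5I^{\LG}_{j-1}(t)$, which by \eqref{eq:reflection} is $64\pi^3$ times the $j$-th term of \eqref{eq:Tc}.
\end{proof}

\begin{remark}
In \cite[Section 2.3.3]{AL}, where no branch is specified, $\cT_c$ has the opposite sign. Changing the branch of $q^{1/2}$ while keeping $t$ fixed reverses the signs of $\cT^{\CY}$ and $\cT^{\LG}$, and so turns one form of the continuation formula into the other.
\end{remark}

\begin{thebibliography}{PSW08}

\bibitem[AL23]{AL23} K. Aleshkin and C.-C. M. Liu,
``Higgs-Coulomb correspondence and wall-crossing in abelian GLSMs,''
arXiv:2301.01266.

\bibitem[AL]{AL} K. Aleshkin and C.-C. M. Liu,
``Open/closed correspondence and extended LG/CY correspondence for quintic threefolds,''
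arXiv:2309.14628.

\bibitem[AAR]{AAR} G. E. Andrews, R. Askey, and R. Roy,
{\em Special Functions},
Encyclopedia Math. Appl. {\bf 71}, Cambridge University Press, 1999.

\bibitem[CR10]{CR10} A. Chiodo and Y. Ruan,
``Landau-Ginzburg/Calabi-Yau correspondence for quintic three-folds via symplectic transformations,''
Invent. Math. {\bf 182} (2010), no. 1, 117--165.

\bibitem[HR13]{HR13} K. Hori and M. Romo,
``Exact results in two-dimensional (2,2) supersymmetric gauge theories with boundary,''
arXiv:1308.2438.

\bibitem[Ho]{Ho} R. P. Horja,
``Hypergeometric functions and mirror symmetry in toric varieties,''
arXiv:math/9912109.

\bibitem[KP]{KP} D. Karp and E. Prilepkina,
``Hypergeometric functions as generalized Stieltjes transforms,''
arXiv:1112.5769.

\bibitem[KS]{KS} D. Karp and S. M. Sitnik,
``Inequalities and monotonicity of ratios for generalized hypergeometric function,''
J. Approx. Theory {\bf 161} (2009), 337--352.

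\bibitem[Ki]{Ki} V. Kiryakova,
{\em Generalized Fractional Calculus and Applications},
Pitman Res. Notes Math. Ser. {\bf 301}, Longman, 1994.

\bibitem[LY22]{LY22} C.-C. M. Liu and S. Yu,
``Open/closed correspondence via relative/local correspondence,''
Adv. Math. {\bf 410} (2022), Paper No. 108696.

\bibitem[LY]{LY} C.-C. M. Liu and S. Yu,
``Orbifold open/closed correspondence and mirror symmetry,''
arXiv:2210.11721.

\bibitem[Ma]{Ma} P. Mayr,
``N=1 mirror symmetry and open/closed string duality,''
arXiv:hep-th/0108229.

\bibitem[PSW08]{PSW08} R. Pandharipande, J. Solomon, and J. Walcher,
``Disk enumeration on the quintic 3-fold,''
J. Amer. Math. Soc. {\bf 21} (2008), no. 4, 1169--1209.

\bibitem[So]{So} J. P. Solomon,
``Intersection theory on the moduli space of holomorphic curves with Lagrangian boundary conditions,''
arXiv:math/0606429.

\bibitem[SS]{SS} E. M. Stein and R. Shakarchi,
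{\em Complex Analysis},
Princeton University Press, 2003.

\bibitem[Wa07]{Wa07} J. Walcher,
``Opening mirror symmetry on the quintic,''
Comm. Math. Phys. {\bf 276} (2007), no. 3, 671--689.

\bibitem[Wi93]{Wi93} E. Witten,
``Phases of N=2 theories in two dimensions,''
Nuclear Phys. B {\bf 403} (1993), no. 1-2, 159--222.

\end{thebibliography}
\end{document}
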